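\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tw}{\operatorname{tw}}

\begin{document}
\title[Closed geodesics in the thin part]{The growth rate of closed Teichm\"uller geodesics in the thin part of moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a surface of genus $g$ with $m$ punctures, where $3g-3+m\geq 2$, and let $1\leq j\leq 3g-4+m$. We count the closed Teichm\"uller geodesics along which, at every moment, at least $j$ curves have hyperbolic length less than $\epsilon$. For small $\epsilon$, their exponential growth rate exceeds $6g-6+2m-j$ by an amount which lies between two positive multiples of $\epsilon$.
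\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is an oriented surface of genus $g$ with $m$ punctures whose \emph{complexity} $\xi=3g-3+m$ is at least $2$. Its \emph{Teichm\"uller space} $\T(S)$ has dimension $h=2\xi$, and we equip it with the Teichm\"uller metric $d$. A pseudo-Anosov mapping class $w$ translates along a geodesic in $\T(S)$, its \emph{axis}, by the logarithm $\tau(w)$ of its stretch factor. The closed geodesics in moduli space are the images of these axes. For $j\geq 1$ and $\epsilon,R>0$, let
\[N_j(\epsilon,R)\]
be the number of conjugacy classes of pseudo-Anosov elements $w$ with $\tau(w)\leq R$ such that every hyperbolic surface on the axis of $w$ has at least $j$ simple closed geodesics of length less than $\epsilon$.

Hamenst\"adt \cite{H05} showed that for $\xi\geq 4$ there are closed geodesics outside any given compact subset of moduli space. Equivalently, $N_1(\epsilon,R)>0$ for each $\epsilon$ and large $R$. She predicted the same for $\xi=2,3$. Eskin and Mirzakhani \cite{EM11}, working with closed surfaces, proved that the exponential growth rate of $N_j(\epsilon,R)$ in $R$ is at most $h-j+o(1)$ as $\epsilon\to 0$. Eskin, Mirzakhani and Rafi \cite{EMR19} obtained upper bounds of this kind for strata of quadratic differentials. For $j=1$, a lower bound $h-1$ for the growth rate is stated in \cite{EM11} and attributed to Rafi and Hamenst\"adt. For $\xi\geq 5$, Hamenst\"adt \cite{H23} proved the corresponding lower bound in every component of a stratum, and she announced that it is strict. We know of no earlier lower bound for $j\geq 2$.

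We show that the exponent $h-j$ is correct for every possible $j$, and we find the order of magnitude of the next term.

\begin{theorem}
If $\xi\geq 2$ then there are numbers $C>1$ and $\epsilon_1>0$, depending only on $S$, such that for $1\leq j\leq \xi-1$ and $0<\epsilon<\epsilon_1$,
\[h-j+\frac{\epsilon}{C}\leq \liminf_{R\to\infty}\frac{\log N_j(\epsilon,R)}{R}
\leq \limsup_{R\to\infty}\frac{\log N_j(\epsilon,R)}{R}\leq h-j+C\epsilon .\]
\end{theorem}

The range of $j$ cannot be enlarged. If $\xi$ curves were very short at all times, they would form a pants decomposition which is constant along the axis and hence invariant under $w$.

Some ideas in the proof come from earlier work. As in \cite{H05,H23}, the geodesics arise from products of mapping classes supported in overlapping subsurfaces. Lemma \ref{letters} adapts a device of Abels, Margulis and Soifer \cite{AMS95}, and the dichotomy in Lemma \ref{pA} is in the spirit of Behrstock's inequality \cite{B06}. The upper bound refines the scheme of \cite{ABEM12,EM11}, where nets in Teichm\"uller space are controlled by counting multicurves. The Theorem has an analogue in the dimension theory of Dirichlet improvable vectors \cite{CC16,YZ26}, where long excursions of variable duration play a similar role.

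Section 2 collects the facts about coordinates and lengths that we use. Section 3 proves the lower bound, and Section 4 proves the upper bound.

\section{Coordinates and length estimates}

The material in this section is known; general references are \cite{FM12,PH92}. A \emph{curve} is an isotopy class of essential nonperipheral simple closed curves, and $D_\alpha$ is the Dehn twist about the curve $\alpha$. A \emph{lamination} is an element of the space $\ML$ of measured geodesic laminations, with $0$ included, and $\iota$ is the intersection form. The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to a positive factor. These factors, and the bounds in terms $O(1)$, depend only on $S$ and on choices made once and for all. They never depend on $\epsilon$.

A pants decomposition $P$ gives \emph{Dehn--Thurston coordinates} $(m_\alpha,t_\alpha)_{\alpha\in P}$ on $\ML$. Here $m_\alpha(\lambda)=\iota(\lambda,\alpha)$, and if this number vanishes then $|t_\alpha(\lambda)|$ is the weight of $\alpha$ in $\lambda$. The coordinates define a homogeneous homeomorphism of $\ML$ onto a product of copies of $([0,\infty)\times\mathbb{R})/(0,t)\sim(0,-t)$. Integral multicurves have integral coordinates. The twist $D_\alpha$ adds $m_\alpha$ to $t_\alpha$ and changes nothing else. If $\lambda$ crosses $\alpha$ we put $\tw_\alpha(\lambda)=t_\alpha(\lambda)/m_\alpha(\lambda)$. For $X\in\T(S)$ we let $\tw_\alpha(X)$ be the Fenchel--Nielsen twist, normalized so that $D_\alpha$ increases it by one. We also fix a \emph{dual curve} $\alpha^*$ which crosses $\alpha$ and no other curve of $P$.

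All this involves choices. We make them for one pants decomposition of each topological type and transport them by mapping classes. Suppose that each of $x,y$ is a point of $\T(S)$ or a lamination crossing $\alpha$. Then for every mapping class $\phi$,
\begin{equation}\label{natural}
\tw_{\phi\alpha}(\phi x)-\tw_{\phi\alpha}(\phi y)=\tw_\alpha(x)-\tw_\alpha(y)+O(1),
\end{equation}
whichever coordinate systems are used on the two sides; see Section 3 of \cite{Mi96} and Section 4 of \cite{CRS08}.

Let $\ell_X$ denote hyperbolic length on $X$, and let $\|\cdot\|_X$ denote the square root of extremal length. We have
\begin{equation}\label{lipschitz}
\|\lambda\|_Y\leq e^{d(X,Y)}\|\lambda\|_X,\qquad \ell_Y(\alpha)\leq e^{2d(X,Y)}\ell_X(\alpha),
\end{equation}
where the second estimate is Wolpert's lemma. By \cite{Ma85}, every curve satisfies $\ell_X(\alpha)\leq\pi\|\alpha\|_X^2$, and $\ell_X(\alpha)\asymp\|\alpha\|_X^2$ if $\ell_X(\alpha)$ is bounded. By \cite{GM91}, $\|\lambda\|_X=\sup_{\mu\neq0}\iota(\lambda,\mu)/\|\mu\|_X$. Hence $\|\cdot\|_X$ is subadditive on disjoint unions. Moreover, the inequality $|n|\,\iota(\lambda,\beta)\iota(\beta,\mu)\leq\iota(\lambda,\mu)+\iota(D_\beta^n\lambda,\mu)$ from Proposition 3.4 of \cite{FM12} gives
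\begin{equation}\label{twistineq}
|n|\,\iota(\lambda,\beta)\,\|\beta\|_X\leq\|\lambda\|_X+\|D_\beta^n\lambda\|_X .
\end{equation}

Suppose that the curves of $P$ have bounded length on $X$. Minsky's estimate (Theorem 5.1 of \cite{Mi96}; see Section 2 of \cite{EM11} for the version in coordinates) states that
\begin{equation}\label{minsky}
\|\lambda\|_X\asymp\sum_{\alpha\in P}\Bigl(\frac{m_\alpha(\lambda)}{\|\alpha\|_X}
+\|\alpha\|_X\,\bigl|t_\alpha(\lambda)-\tw_\alpha(X)m_\alpha(\lambda)\bigr|\Bigr),
\end{equation}
with constants depending on the length bound. In particular, the curve $\alpha^*_X=D_\alpha^{\lfloor\tw_\alpha(X)\rfloor}\alpha^*$ satisfies
\begin{equation}\label{dual}
\|\alpha_X^*\|_X\asymp 1/\|\alpha\|_X,\qquad \tw_\alpha(\alpha_X^*)=\tw_\alpha(X)+O(1).
\end{equation}

Now let $w$ be pseudo-Anosov. Choose laminations $\lambda^\pm$ with $w\lambda^\pm=e^{\pm\tau(w)}\lambda^\pm$ and $\iota(\lambda^+,\lambda^-)=1$. Let $X(t)$ be the Riemann surface of the quadratic differential defined by $(e^t\lambda^+,e^{-t}\lambda^-)$. This parametrizes the axis by arc length, and $wX(t)=X(t+\tau(w))$. The \emph{balance time} and the \emph{relative twisting} of a curve $\gamma$ are
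\[b(\gamma)=\frac12\log\frac{\iota(\gamma,\lambda^-)}{\iota(\gamma,\lambda^+)},\qquad
n(\gamma)=|\tw_\gamma(\lambda^+)-\tw_\gamma(\lambda^-)|.\]
If $n(\gamma)$ exceeds a constant depending only on $S$, then
\begin{equation}\label{cylinder}
\ell_{X(t)}(\gamma)\lesssim e^{2|t-b(\gamma)|}/n(\gamma)\qquad\text{for all }t.
\end{equation}
This is the estimate for flat cylinders of Rafi and of Choi, Rafi and Series; see \cite{R14} and Proposition 5.8 of \cite{CRS08}. Indeed, in the annular cover for $\gamma$, a horizontal and a vertical leaf crossing the core meet $n(\gamma)+O(1)$ times. By Gauss--Bonnet, all but boundedly many of these points lie in the maximal flat cylinder. The modulus of the cylinder at time $t$ is therefore $(n(\gamma)+O(1))/(2\cosh 2(t-b(\gamma)))$.

Finally we discuss subsurfaces. Fix $P$ and put $|\lambda|=\sum_{\alpha\in P}(m_\alpha(\lambda)+|t_\alpha(\lambda)|)$. A \emph{subsurface} $W$ is a component of the complement of some curves of $P$ which is not a pair of pants. Let $P_W$ be the set of curves of $P$ in its interior. Let $\ML(W)$ be the set of laminations whose coordinates vanish outside $P_W$. Define $\pi_W\lambda$ by keeping $m_\alpha,t_\alpha$ for $\alpha\in P_W$, keeping $m_\alpha$ for $\alpha\subset\partial W$, and setting all other coordinates to zero. Write $|\lambda|_W=|\pi_W\lambda|$. The restrictions of $\lambda$ and $\pi_W\lambda$ to $W$ are isotopic, so $\iota(\lambda,\nu)=\iota(\pi_W\lambda,\nu)$ for $\nu\in\ML(W)$.

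Let $\Gamma_W$ be the group of mapping classes supported in $W$ which fix the punctures. It fixes every lamination with $|\lambda|_W=0$. Two elements of $\Gamma_W$ are \emph{equivalent} if they differ by twists about curves in $\partial W$. Choose $f_W\in\Gamma_W$ which is pseudo-Anosov on $W$, with attracting and repelling laminations $\zeta_W^\pm\in\ML(W)$ normalized by $\iota(\zeta_W^+,\zeta_W^-)=1$. These fill $W$ and are uniquely ergodic. Thus
\begin{equation}\label{ue}
\iota(\lambda,\zeta_W^\pm)=0\quad\text{only if $\pi_W\lambda$ is a multiple of $\zeta_W^\pm$.}
\end{equation}
By compactness it follows that
\begin{equation}\label{seminorm}
|\lambda|_W\asymp\max\{\iota(\lambda,\nu)\mid\nu\in\ML(W),\ |\nu|=1\}.
\end{equation}
For $\phi\in\Gamma_W$ let $|\phi|$ be the maximum of $\iota(\phi\mu,\nu)$ over $\mu,\nu\in\ML(W)$ with $|\mu|=|\nu|=1$. By \eqref{seminorm}, the number $|\phi|=|\phi^{-1}|$ is comparable to the maximum of $|\phi\nu|$ over such $\nu$, and $|\phi\lambda|_W\lesssim|\phi|\,|\lambda|_W$ for all $\lambda\in\ML$. A bound on $|\phi|$ leaves only finitely many equivalence classes.

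\section{Closed geodesics with short curves}

Fix $1\leq j\leq\xi-1$. We use a pants decomposition $P=\{\alpha_0,\dots,\alpha_{\xi-1}\}$ in which consecutive curves lie on a common pair of pants. To obtain one, glue $2g-2+m$ pairs of pants in a row and identify $2g$ of the free boundary circles in pairs. Then list, for each pair of pants in turn, its curves not yet listed, ending with the curve which leads to the next pair of pants.

We first provide many mapping classes in each subsurface $W$ which can be multiplied without cancellation. Choose $\kappa$ larger than $|\tw_\beta(\zeta_W^\pm)|$ for all $W$ and all $\beta\in P_W$. Consider the closed cone
\[\C_W=\{\lambda\in\ML\mid |t_\beta(\lambda)|\geq\kappa\, m_\beta(\lambda)\text{ for some }\beta\in P_W\}.\]
It contains every lamination which fails to cross some curve of $P_W$, and it contains neither of $\zeta_W^\pm$. Let $\mu\in\C_W$ with $|\mu|_W=1$, and let $\nu\in\ML(W)$. Then \eqref{ue} and compactness give
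\begin{equation}\label{cone}
\iota(\mu,\zeta_W^\pm)\asymp1,\qquad \iota(\nu,\zeta_W^\pm)+\iota(\mu,\nu)\asymp|\nu|.
\end{equation}

\begin{lemma}\label{letters}
For every sufficiently large $T$ there is a finite set $\G_W(T)\subset\Gamma_W$ of $\gtrsim e^{2|P_W|T}$ pairwise inequivalent elements $\phi$ with the following properties.
\begin{enumerate}
\item $|\phi|\asymp e^T$.
\item If $\mu,\mu'\in\C_W$ satisfy $|\mu|_W=|\mu'|_W=1$ and if $\nu\in\ML(W)$, then
\[e^{-T}\iota(\phi^{\pm1}\mu,\nu)+\iota(\mu',\nu)\asymp|\nu|.\]
\item If $\lambda$ crosses $\alpha\in P-P_W$, then $\tw_\alpha(\phi\lambda)=\tw_\alpha(\lambda)+O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a complete hyperbolic metric $Z$ of finite area on $W$. By Mirzakhani's theorem \cite{Mz08}, the number of multicurves in the orbit $\Gamma_WP_W$ with $Z$-length at most $x$ is asymptotic to a positive multiple of $x^{2|P_W|}$. Thus $\gtrsim e^{2|P_W|T}$ of them have length in $[e^T,2e^T]$. Write each of these as $\phi_0P_W$, choosing $\phi_0$ so that the Fenchel--Nielsen twists of $\phi_0^{-1}Z$ lie in $[0,1]$. On $\phi_0^{-1}Z$ the lengths of the curves of $P_W$ lie between the systole of $Z$ and $2e^T$. Hence the simple perpendiculars between boundary geodesics in each pair of pants have length $\lesssim e^T$. A fixed finite filling system of curves in $W$ which contains $P_W$ therefore has total length $\asymp e^T$ on $\phi_0^{-1}Z$. This means that $|\phi_0|\asymp e^T$.

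Write $f=f_W$ and $\zeta^\pm=\zeta_W^\pm$, and pick $\beta\in P_W$. For either sign, \eqref{ue} gives $\iota(\nu,\zeta^\pm)+\iota(\nu,D_\beta\zeta^\pm)\asymp|\nu|$ on $\ML(W)$. Using this twice, we find $p,q\in\{0,1\}$ with $\iota(\phi_0D_\beta^p\zeta^+,D_\beta^q\zeta^-)\asymp|\phi_0|$. Replace $\phi_0$ by $D_\beta^{-q}\phi_0D_\beta^p$. At the cost of a factor $4$ in the number of equivalence classes, we now have
\[\iota(\phi_0\zeta^+,\zeta^-)\asymp|\phi_0|\asymp e^T.\]

Let $\Lambda$ be the stretch factor of $f$. As $n\to\infty$, we have $\Lambda^{-n}f^{\mp n}\nu\to\iota(\nu,\zeta^\pm)\zeta^\mp$, uniformly for $\nu\in\ML(W)$ with $|\nu|\leq1$. To see this, compute the intersection numbers with $\zeta^+$ and $\zeta^-$ and use \eqref{ue}. Since $\iota$ is uniformly continuous on compact sets, we obtain
\[\Lambda^{-n}\iota(f^{\pm n}\mu,\nu)=\iota(\mu,\zeta^\mp)\iota(\nu,\zeta^\pm)+o(1)|\mu|_W|\nu|\]
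uniformly in $\mu\in\ML$ and $\nu\in\ML(W)$. Put $\phi=f^n\phi_0f^n$. Two applications of the last formula give
\[\Lambda^{-2n}\iota(\phi^{\pm1}\mu,\nu)=\iota(\phi_0\zeta^+,\zeta^-)\,\iota(\mu,\zeta^\mp)\,\iota(\nu,\zeta^\pm)+o(1)e^T|\mu|_W|\nu|,\]
where $o(1)$ is uniform in $T$ and $\phi_0$ as well. By \eqref{cone}, properties (1) and (2) hold for a fixed large $n$ which is independent of $T$.

Let $\alpha\in P-P_W$. By \eqref{natural}, the difference $\tw_\alpha(\phi\lambda)-\tw_\alpha(\lambda)$ is independent of $\lambda$ up to $O(1)$. If $\alpha\not\subset\partial W$, it is bounded because $\phi$ fixes $\alpha^*$. If $\alpha\subset\partial W$, we make it bounded by composing $\phi$ with a power of $D_\alpha$. This affects neither (1) nor (2).
\end{proof}

Let $\phi\in\G_W(T)$ and $\mu\in\C_W$. Taking $\mu'=\nu/|\nu|$ in (2) yields
\begin{equation}\label{expand}
\iota(\phi^{\pm1}\mu,\nu)\asymp e^T|\mu|_W|\nu|\qquad\text{for }\nu\in\C_W\cap\ML(W).
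\end{equation}
This applies to the curves $\beta\in P_W$. Together with (1), it shows that
\begin{equation}\label{balanced}
|t_\beta(\phi^{\pm1}\mu)|\lesssim m_\beta(\phi^{\pm1}\mu)\asymp|\phi^{\pm1}\mu|_W\asymp e^T|\mu|_W
\qquad\text{for }\beta\in P_W.
\end{equation}

Next we let a subsurface of complexity $\xi-j$ sweep back and forth across $S$. Put $r=\xi-j-1\geq0$. For $i\in\mathbb{Z}$ let $a_i\in\{0,\dots,j\}$ be the distance from $i$ to $2j\mathbb{Z}$, and let
\[\Omega_i=\{\alpha_{a_i},\dots,\alpha_{a_i+r}\}.\]
Let $W_i$ be the subsurface with $P_{W_i}=\Omega_i$. If $r\geq1$, let $V_i$ be the subsurface with $P_{V_i}=\Omega_i\cap\Omega_{i+1}$. Let $\beta_i$ be the single curve in $\Omega_i-\Omega_{i+1}$, and let $i'$ be the least integer greater than $i$ with $a_{i'}=a_i$. Explicitly,
\[i'=2j-i\quad(0\leq i<j),\qquad i'=4j-i\quad(j\leq i<2j),\]
and the bijection $i\mapsto i'$ commutes with translation by $2j$. After time $i$, the first set $\Omega_l$ to contain $\beta_i$ again is $\Omega_{i'}$. Consequently the $j$ curves of $P-\Omega_i$ are the curves $\beta_l$ with $l<i<l'$.

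The construction has three parameters. The first is a number $\delta\in(0,1)$, which will be fixed in the proof of Lemma \ref{timing}. Up to that point, no implied constant depends on $\delta$. The other two are a real number $L$, always assumed large in terms of $S$ and $\delta$, and an integer $M\geq L$. Implied constants never depend on $L$, on $M$, or on the period $k$ below. Put $\delta_i=1$ if $a_{i+1}>a_i$, and $\delta_i=\delta$ otherwise.

Let $k$ be a positive multiple of $2j$. A $k$-periodic sequence $(T_i,\phi_i,n_i,\psi_i)_{i\in\mathbb{Z}}$ is \emph{admissible} if the following conditions hold.
\begin{itemize}
\item $T_i$ is an integer in $[M,2M]$, and $\phi_i\in\G_{W_i}(T_i)$.
\item $\psi_i\in\G_{V_i}(L)$ if $r\geq1$, and $\psi_i=1$ if $r=0$.
\item $n_i$ is an integer in $[\delta_ie^{E_i},2\delta_ie^{E_i}]$, where
\[s_0=0,\qquad s_{i+1}=s_i+T_i+L,\qquad E_i=s_{i'}-s_i-T_i.\]
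\end{itemize}
Such a sequence defines mapping classes and curves
\[G_0=1,\qquad H_i=G_i\phi_i,\qquad G_{i+1}=H_iD_{\beta_i}^{n_i}\psi_i,\qquad \gamma_i=H_i\beta_i.\]
We call $w=G_k$ its \emph{product}. Then $G_{i+k}=wG_i$ and $\gamma_{i+k}=w\gamma_i$. Apart from $D_{\beta_i}^{n_i}$, the element $H_i^{-1}G_{i'}$ has at most $6j$ factors. Each of them fixes $\beta_i$ and changes $\tw_{\beta_i}$ by $O(1)$. Hence $\gamma_i=G_{i'}\beta_i$, and every lamination $\lambda$ crossing $\gamma_i$ satisfies
\begin{equation}\label{jump}
\tw_{\beta_i}(H_i^{-1}\lambda)=\tw_{\beta_i}(G_{i'}^{-1}\lambda)+n_i+O(1).
\end{equation}
We say that $\lambda$ is \emph{ahead at $i$} if $H_i^{-1}\lambda\in\C_{W_i}$, and \emph{behind at $i$} if $G_i^{-1}\lambda\in\C_{W_i}$.

\begin{lemma}\label{pA}
For an admissible sequence, the curves $\gamma_l$ with $-2j\leq l\leq j$ fill $S$, and the product $w$ is pseudo-Anosov. Its lamination $\lambda^+$ is ahead at every $i$, and $\lambda^-$ is behind at every $i$.
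\end{lemma}

\begin{proof}
Suppose that $\lambda$ is ahead at $i'$, and apply \eqref{balanced} to $\phi_{i'}$ and $\mu=H_{i'}^{-1}\lambda$. We find that
\[\iota(\lambda,\gamma_i)\asymp e^{T_{i'}}|\mu|_{W_{i'}}\geq e^{T_{i'}}\iota(\lambda,\gamma_{i'}).\]
If $\lambda$ does not cross $\gamma_i$, it is ahead at $i$ by definition. Otherwise \eqref{balanced} bounds $\tw_{\beta_i}(G_{i'}^{-1}\lambda)$, and since $n_i$ is large, \eqref{jump} shows again that $\lambda$ is ahead at $i$. This proves the first of the following statements. The second is proved in the same way, using $\phi_i^{-1}$ and then $\phi_{i'}^{-1}$.
\begin{enumerate}
\item[(a)] If $\lambda$ is ahead at $i'$, then it is ahead at $i$, and $\iota(\lambda,\gamma_i)\geq2\iota(\lambda,\gamma_{i'})$.
\item[(b)] If $\lambda$ is behind at $i$, then it is behind at $i'$, and $\iota(\lambda,\gamma_{i'})\geq2\iota(\lambda,\gamma_i)$.
\end{enumerate}

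Assume that $\iota(\lambda,\gamma_l)=0$ for $-2j\leq l\leq j$. Let $0\leq i\leq j$, and write $i=l'$. Then $\lambda$ is ahead at $i$, and \eqref{balanced} gives $|G_i^{-1}\lambda|_{W_i}\asymp\iota(\lambda,\gamma_l)=0$. Thus $G_i^{-1}G_{i+1}\in\Gamma_{W_i}$ fixes $G_i^{-1}\lambda$. By induction, $G_i^{-1}\lambda=\lambda$ and $|\lambda|_{W_i}=0$ for $0\leq i\leq j$. The sets $\Omega_0,\dots,\Omega_j$ cover $P$, so $\lambda=0$. Hence the curves fill $S$.

In particular, any curve $c$ crosses some $\gamma_i$. By \eqref{jump}, $c$ is ahead at $i$ or behind at $i'$. Iterating (a) or (b), we see that the sequence $\iota(c,\gamma_l)$, $l\in\mathbb{Z}$, is unbounded. If a nontrivial power of $w$ fixed $c$, this sequence would be periodic. So $w$ has no periodic curve, and it is pseudo-Anosov.

Iteration of $i\mapsto i'$ leads from $i$ to $i+k$. By (a), the closed cone $H_i\C_{W_i}$ of laminations ahead at $i$ is therefore mapped into itself by $w$. It contains the curve $\gamma_i$, whose forward iterates converge projectively to $\lambda^+$. So it contains $\lambda^+$. The claim for $\lambda^-$ follows in the same way from (b).
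\end{proof}

We now locate the times at which the curves $\gamma_i$ are short. Put
\[\sigma_i=\frac12\log\frac{|G_i^{-1}\lambda^-|_{W_i}}{|G_i^{-1}\lambda^+|_{W_i}},
\qquad\text{so that}\qquad\sigma_{i+k}=\sigma_i+\tau(w).\]
The purpose of the factor $\delta$ is to prevent bounded errors in these times from accumulating.

\begin{lemma}\label{timing}
For a suitable $\delta$ depending only on $S$, every admissible sequence has the following properties.
\begin{enumerate}
\item $\sigma_{i+1}-\sigma_i=T_i+L+O(1)$. In particular, $\tau(w)=s_k+O(k)$.
\item $n(\gamma_i)=n_i+O(1)$ and $b(\gamma_i)=\sigma_i+T_i+\frac12\log n_i+O(1)$.
\item $\ell_{X(t)}(\gamma_i)\lesssim e^{-L}$ for $\sigma_{i+1}-L/2\leq t\leq\sigma_{i'}-L/2$.
\item Every surface on the axis of $w$ has $j$ curves of length $\lesssim e^{-L}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the positive numbers $u_i^+=|G_i^{-1}\lambda^+|_{W_i}$ and $u_i^-=|H_i^{-1}\lambda^-|_{W_i}$. By Lemma \ref{pA} and \eqref{balanced}, for every $\beta\in\Omega_i$ we have
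\begin{equation}\label{sizes}
\begin{aligned}
m_\beta(G_i^{-1}\lambda^+)&\asymp u_i^+\asymp e^{T_i}|H_i^{-1}\lambda^+|_{W_i},&\tw_\beta(G_i^{-1}\lambda^+)&=O(1),\\
m_\beta(H_i^{-1}\lambda^-)&\asymp u_i^-\asymp e^{T_i}|G_i^{-1}\lambda^-|_{W_i},&\tw_\beta(H_i^{-1}\lambda^-)&=O(1).
\end{aligned}
\end{equation}
With \eqref{jump} and \eqref{natural}, this gives
\begin{equation}\label{gamma}
\iota(\gamma_i,\lambda^+)\asymp u_{i'}^+,\qquad\iota(\gamma_i,\lambda^-)\asymp u_i^-,\qquad n(\gamma_i)=n_i+O(1).
\end{equation}

We derive a recursion for $u_i^+$ by estimating the three contributions to $|\mu|_{W_i}$, where $\mu=H_i^{-1}\lambda^+$. First, the coordinates at $\beta_i$ contribute $\asymp n_iu_{i'}^+$, by \eqref{jump} and \eqref{sizes}.

Second, suppose that $r\geq1$. A lamination in $\ML(V_i)$ does not cross the curve in $\Omega_{i+1}-\Omega_i$, so it belongs to $\C_{W_{i+1}}$. Applying \eqref{expand} to $\phi_{i+1}$, we get
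\begin{equation}\label{psi}
\iota(\mu,\nu)=\iota(G_{i+1}^{-1}\lambda^+,\psi_i^{-1}\nu)\asymp u_{i+1}^+|\psi_i^{-1}\nu|
\qquad\text{for }\nu\in\ML(V_i).
\end{equation}
Hence $|\mu|_{V_i}\asymp e^Lu_{i+1}^+$ by \eqref{seminorm}.

Third, let $\alpha\subset\partial W_i$, and let $p>i$ be minimal with $\alpha\in\Omega_p$. Then $H_i^{-1}G_p$ fixes $\alpha$, so $m_\alpha(\mu)\asymp u_p^+$. By our ordering of $P$, the value $p=i+1$ occurs. It follows that $u_i^+\gtrsim e^{T_i}u_{i+1}^+$ for all $i$. Thus the sequence $u_i^+$ is decreasing, and $\partial W_i$ contributes $\asymp u_{i+1}^+$.

Put $\omega=e^L$ if $r\geq1$, and $\omega=1$ if $r=0$. We have proved the first of the relations
\[u_i^+\asymp e^{T_i}(\omega u_{i+1}^++n_iu_{i'}^+),\qquad
u_i^-\asymp e^{T_i}(\omega u_{i-1}^-+n_lu_l^-)\quad\text{where }l'=i.\]
The second follows by the same argument for $G_i^{-1}\lambda^-$, with $\beta_l$ and $V_{i-1}$ in place of $\beta_i$ and $V_i$. Let $\theta=e^L/\omega\geq1$, and rescale by setting
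\[v_i^+=\theta^{a_i}e^{s_i}u_i^+,\qquad v_i^-=\theta^{a_i}e^{-s_i-T_i}u_i^-.\]
Note that $a_{-i}=a_i$, and that $a_{l+1}=a_{i-1}$ if $l'=i$. Therefore both sequences $v_i=v_i^+$ and $v_i=v_{-i}^-$ satisfy
\begin{equation}\label{recursion}
v_i\asymp\begin{cases}\theta^{-2}v_{i+1}+v_{i'}&\text{if }a_{i+1}>a_i,\\
v_{i+1}+\delta v_{i'}&\text{if }a_{i+1}<a_i.\end{cases}
\end{equation}

We claim that if $\delta$ is small, then $v_i\asymp v_p$ whenever $p\in2j\mathbb{Z}$ and $p-2j\leq i\leq p$. By periodicity these ratios $v_i/v_p$ have a finite maximum $\rho$. We write the argument for $p=2j$; it applies to all $p$ by translation. The second line of \eqref{recursion} gives $v_i\gtrsim v_{2j}$ for $j\leq i\leq2j$. The first line then gives $v_i\gtrsim v_{2j-i}\gtrsim v_{2j}$ for $0\leq i<j$. This is the lower bound in the claim, and in particular $v_{4j}\lesssim v_{2j}$.

For $j\leq i<2j$ we have $2j<i'\leq3j$, and so $v_{i'}\leq\rho v_{4j}\lesssim\rho v_{2j}$. Downward induction in \eqref{recursion} now yields $v_i\lesssim(1+\delta\rho)v_{2j}$ for $0\leq i\leq2j$. Hence $\rho\leq C_0(1+\delta\rho)$, with $C_0\geq1$ independent of $\delta$. We fix $\delta=1/(2C_0)$. Then $\rho\leq2C_0$, which proves the claim.

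Consequently the numbers $c_i=\frac12\log(v_i^-/v_i^+)$ satisfy $c_{i+1}=c_i+O(1)$. From \eqref{sizes}, \eqref{gamma} and $a_{i'}=a_i$ we obtain
\[\sigma_i=s_i+c_i+O(1),\qquad b(\gamma_i)=\tfrac12(s_i+T_i+s_{i'})+c_i+O(1).\]
Since $\log n_i=E_i+O(1)$, this proves (1) and (2). It also shows that
\[b(\gamma_i)-\tfrac12\log n_i=\sigma_{i+1}-L+O(1),\qquad b(\gamma_i)+\tfrac12\log n_i=\sigma_{i'}+O(1).\]
On the interval in (3) we thus have $2|t-b(\gamma_i)|\leq\log n_i-L+O(1)$, and (3) follows from \eqref{cylinder}. The curves $\gamma_l$ with $l<i<l'$ are the $j$ distinct curves of $G_i(P-\Omega_i)$. By (3), they all have length $\lesssim e^{-L}$ on $[\sigma_i-L/2,\sigma_{i+1}-L/2]$. These intervals cover the line, which proves (4).
\end{proof}

Different admissible sequences may have conjugate products. The next lemma limits how often this happens.

\begin{lemma}\label{multiplicity}
There are numbers $C_1=C_1(S)$ and $B=B(S,L,M)$ such that at most $BkC_1^k$ admissible sequences of period $k$ have their product in any one conjugacy class.
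\end{lemma}

\begin{proof}
For given $L,M$ there are finitely many possibilities for the filling system $\gamma_{-2j},\dots,\gamma_j$. By Lemma \ref{timing} and \eqref{lipschitz}, its length on $X(\sigma_0)$ is bounded in terms of $M$. Hence the axis of $w$ meets a compact set $K\subset\T(S)$ which depends only on $L,M$. Every conjugate of $w$ whose axis meets $K$ is obtained from a mapping class which moves a point of $X([0,\tau(w)])$ into $K$. By proper discontinuity, each unit subsegment accounts for a number of such mapping classes which is bounded in terms of $K$. Since $\tau(w)\lesssim kM$, a conjugacy class contains at most $Bk$ products.

Now fix the element $w$, and with it $\lambda^\pm$. It suffices to show that once $G_i$ is known, there are $O(1)$ possibilities for $(T_i,\phi_i,n_i,\psi_i)$. The element $G_i$ determines $\sigma_i$. By Lemma \ref{timing}, the curve $\gamma_i$ has length $\lesssim e^{-L}$ on a subinterval of $[\sigma_i,\sigma_i+7M]$ of length at least $M$. This subinterval contains one of the times $\sigma_i+pM$ with $p=0,\dots,7$. A surface has at most $\xi$ curves this short, so there are at most $8\xi$ possibilities for $\gamma_i$. Given $\gamma_i$, part (2) of Lemma \ref{timing} leaves $O(1)$ possibilities for the integers $n_i$ and $T_i$.

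Let $\nu\in\ML(W_i)$. Apply part (2) of Lemma \ref{letters} to $\phi_i^{-1}$ and $\phi_i^{-1}\nu$, taking for $\mu,\mu'$ the normalizations of $G_i^{-1}\lambda^-$ and $H_i^{-1}\lambda^+$. Using \eqref{sizes}, we get
\[|\phi_i^{-1}\nu|\asymp e^{-T_i}\frac{\iota(G_i^{-1}\lambda^-,\nu)}{|G_i^{-1}\lambda^-|_{W_i}}
+e^{T_i}\frac{\iota(G_i^{-1}\lambda^+,\nu)}{|G_i^{-1}\lambda^+|_{W_i}}.\]
The right side is already known. So any two candidates $\phi,\tilde\phi$ for $\phi_i$ satisfy $|\tilde\phi^{-1}\phi|\lesssim1$. Distinct candidates are inequivalent, and therefore there are $O(1)$ of them. Finally, $\phi_i$ determines $\mu=H_i^{-1}\lambda^+$. If $r\geq1$, then \eqref{psi} gives $|\psi_i^{-1}\nu|\asymp e^L\iota(\mu,\nu)/|\mu|_{V_i}$ on $\ML(V_i)$. For the same reason as before, there are $O(1)$ possibilities for $\psi_i$.
\end{proof}

We can now prove the first inequality of the Theorem.

\begin{proposition}\label{lower}
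There is a number $c>0$ such that for all sufficiently small $\epsilon$,
\[\liminf_{R\to\infty}\frac1R\log N_j(\epsilon,R)\geq h-j+c\epsilon.\]
\end{proposition}

\begin{proof}
Choose $L=\log(1/\epsilon)+O(1)$ so that the length bound in Lemma \ref{timing}(4) is less than $\epsilon$. We count the admissible sequences of period $k$ with $T_0+\dots+T_{k-1}=3Mk/2$. Since $k$ is even, this is the most frequent value of the sum. It is therefore attained by at least $M^k/(kM+1)$ tuples $(T_i)$.

Fix such a tuple. Summing separately over the $j+1$ values of $a_i$, we find
\[\sum_{i=0}^{k-1}E_i=(j+1)s_k-(s_k-kL)=js_k+kL.\]
There are $\gtrsim e^{(h-2j)T_i}$ choices for $\phi_i$, there are $\gtrsim e^{(h-2j-2)L}$ choices for $\psi_i$, and there are $\gtrsim e^{E_i}$ choices for $n_i$. The exponents add up to
\[(h-2j)(s_k-kL)+(h-2j-2)kL+js_k+kL=(h-j)s_k-kL.\]
By Lemma \ref{timing}(1), all the products have translation length at most
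\[R_k=s_k+C_2k=k(3M/2+L+C_2),\]
where $C_2$ depends only on $S$. Lemma \ref{multiplicity} now provides $c_1\in(0,1)$, depending only on $S$, with
\[N_j(\epsilon,R_k)\geq\frac{(c_1Me^{-L})^k}{Bk(kM+1)}\,e^{(h-j)R_k}.\]
Take $M=\lceil e^{L+1}/c_1\rceil$. Then the numerator is at least $e^k$, and $R_k\leq3Mk$. As $k$ runs through the multiples of $2j$, the numbers $R_k$ form an arithmetic progression. Since $N_j(\epsilon,R)$ is monotone in $R$, the lower limit is at least $h-j+1/(3M)$. As $M\asymp1/\epsilon$, the proposition follows.
\end{proof}

\section{Counting excursions}

For the upper bound we record a geodesic only at the moments when certain curves become short or cease to be short. Recording it in between would lose too much.

Every $X\in\T(S)$ has a pants decomposition whose curves are not longer than the Bers constant of $S$. We call it a \emph{Bers decomposition}. By the collar lemma we can fix $\epsilon_0>0$ such that each curve of length at most $\epsilon_0$ belongs to every Bers decomposition. For a possibly empty multicurve $A$, let $\T_A$ be the set of points of $\T(S)$ at which all curves of $A$ have length at most $\epsilon_0$. Define a pseudometric by
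\[d_A(X,Y)=\sup_c\,\bigl|\log\|c\|_X-\log\|c\|_Y\bigr|,\]
where $c$ ranges over the curves in $S-A$, that is, the curves disjoint from $A$ and not contained in $A$. If there is no such curve, put $d_A=0$. Then $d_A\leq d$, and enlarging $A$ does not increase $d_A$.

In the next lemma, the constants in the conclusions depend on the bounds in the hypotheses.

\begin{lemma}\label{compare}
Let $X,Y\in\T_A$.
\begin{enumerate}
\item There are $O(1)$ curves $c$ with $\|c\|_X\lesssim1$.
\item Let $\beta\notin A$. If each of $X,Y$ has a pants decomposition of bounded length containing $A\cup\beta$, then
\[|\tw_\beta(X)-\tw_\beta(Y)|\lesssim\frac{e^{d_A(X,Y)}}{\|\beta\|_X\|\beta\|_Y}.\]
\item Let $Q\supset A$ be a pants decomposition of bounded length on both $X$ and $Y$. If $\|\beta\|_X\asymp\|\beta\|_Y$ and $|\tw_\beta(X)-\tw_\beta(Y)|\lesssim\|\beta\|_X^{-2}$ for all $\beta\in Q-A$, then $d_A(X,Y)\lesssim1$.
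\item Let $\alpha\in A$ have length $\epsilon_0$ on both $X$ and $Y$. If $d_A(X,Y)$ and $|\tw_\alpha(X)-\tw_\alpha(Y)|$ are bounded, then so is $d_{A-\alpha}(X,Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use \eqref{minsky} with a Bers decomposition $Q$ of $X$, and let $c\notin Q$. If $m_\beta(c)=0$, then $t_\beta(c)=0$. If $m_\beta(c)\geq1$, then $\|\beta\|_X\asymp1$, and there are $O(1)$ possibilities for $(m_\beta(c),t_\beta(c))$.

For (2), note that $\beta_Y^*$ is a curve in $S-A$. By \eqref{dual}, $\|\beta_Y^*\|_X\lesssim e^{d_A(X,Y)}/\|\beta\|_Y$. On the other hand, \eqref{natural}, \eqref{minsky} and \eqref{dual} give
\[\|\beta_Y^*\|_X\gtrsim\|\beta\|_X\bigl(|\tw_\beta(X)-\tw_\beta(Y)|-O(1)\bigr).\]

For (3), observe that the coordinates of a curve in $S-A$ vanish on $A$. The remaining summands in \eqref{minsky} for $X$ and for $Y$ are comparable.

For (4), let $Q$ be a Bers decomposition of $X$. The curves of $Q-A$ have comparable lengths on $X$ and $Y$, and (2) bounds their twists as required in (3). So (3) applies with $A-\alpha$ in place of $A$.
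\end{proof}

We need a covering estimate for balls which is uniform in the center and has no loss in the exponent.

\begin{lemma}\label{cover}
For $X\in\T_A$ and $T\geq0$, the set $\{Y\in\T_A\mid d_A(X,Y)\leq T\}$ is a union of $\lesssim e^{(h-2|A|)T}$ sets of $d_A$-diameter at most $C_3$, where $C_3$ depends only on $S$.
\end{lemma}

\begin{proof}
Let $P$ be a Bers decomposition of $X$. Let $A'$ be the set of curves $\beta\in P-A$ with $\pi e^{2T}\|\beta\|_X^2\leq\epsilon_0$. For each $Y$ in our set choose a Bers decomposition $Q$; it contains $A\cup A'$. Sort the points $Y$ according to $Q$ and to the integers
\[p_\beta=\lfloor-\log\|\beta\|_Y\rfloor,\qquad q_\beta=\lfloor e^{-2p_\beta}\tw_\beta(Y)\rfloor\qquad(\beta\in Q-A).\]
By Lemma \ref{compare}(3), the resulting classes have bounded $d_A$-diameter. It remains to count them.

Fix $Q$, a curve $\beta\in Q-A$, and $p_\beta$. Then $\|\beta_Y^*\|_X\lesssim e^{T+p_\beta}$. By \eqref{twistineq}, the twist $\tw_\beta(Y)$ is confined to an interval of length $\lesssim1+e^{T+p_\beta}/\|\beta\|_X$. Since $\|\beta\|_X\leq e^{T-p_\beta}$, there are $\lesssim e^{T-p_\beta}/\|\beta\|_X$ possible values of $q_\beta$. Furthermore, $e^{-p_\beta}\lesssim\min\{1,e^T\|\beta\|_X\}$. Summing a geometric series, we find $\lesssim\min\{e^T/\|\beta\|_X,e^{2T}\}$ possible pairs $(p_\beta,q_\beta)$. The number of classes is therefore
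\begin{equation}\label{sumQ}
\lesssim e^{2|A'|T}\sum_Q\ \prod_{\beta\in Q-(A\cup A')}\frac{e^T}{\|\beta\|_X}.
\end{equation}

Every factor $e^T/\|\beta\|_X$ is $\gtrsim1$. For each $Q$, consider the integral multicurves $\sum k_\beta\beta$, where $\beta$ runs through $Q-(A\cup A')$ and $1\leq k_\beta\leq\lceil e^T/\|\beta\|_X\rceil$. Their number is at least the product in \eqref{sumQ}. Each of them determines $Q$, satisfies $\|\cdot\|_X\lesssim e^T$, and has vanishing coordinates on $A\cup A'$ with respect to $P$. By \eqref{minsky}, the total number of integral multicurves with the last two properties is
\[\lesssim\prod_{\alpha\in P-(A\cup A')}(1+e^T\|\alpha\|_X)(1+e^T/\|\alpha\|_X)\lesssim e^{2(\xi-|A|-|A'|)T}.\]
Here we used that $e^{-T}\lesssim\|\alpha\|_X\lesssim1$ for these $\alpha$. This bounds the sum in \eqref{sumQ} and proves the lemma.
\end{proof}

Let $w$ be pseudo-Anosov, with axis $X(t)$ and translation length $\tau$. An \emph{excursion} is a pair $(\alpha,J)$, where $\alpha$ is a curve and $J$ is a component of $\{t\mid\ell_{X(t)}(\alpha)<\epsilon_0\}$. We often refer to it by its interval. Each time lies in at most $\xi$ excursions, and $w$ translates excursions by $\tau$. Hence no excursion is longer than $\xi\tau$. Shift the parameter so that $0$ is not an endpoint of an excursion.

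Call an excursion \emph{outer} if it contains $0$ or $\tau$, and \emph{inner} if it is contained in $(0,\tau)$. A \emph{selection} is a labelled family $\F$ which consists of all outer excursions and of finitely many inner ones. List those endpoints of its members which lie in $(0,\tau)$ as $z_1\leq\dots\leq z_{n-1}$, putting right endpoints first in case of a tie. Let $z_0=0$ and $z_n=\tau$. The \emph{schedule} of $\F$ records $\lfloor\tau\rfloor$, the integer parts of both endpoints of each member, and which labelled endpoint occupies each place in the list. If there are $k$ inner members, the schedule determines
\[\Sigma=\sum_{J\in\F}|J\cap[0,\tau]|\]
up to $O(k+1)$.

\begin{lemma}\label{schedule}
There is a number $C_4=C_4(S)$ such that a schedule with $k$ inner excursions is realized by at most $C_4^{k+1}e^{h\tau-\Sigma}$ conjugacy classes.
\end{lemma}

\begin{proof}
For each of these conjugacy classes choose an element $w$, a parametrized axis and a selection realizing the schedule. Let $A_i$ consist of the curves of those members of $\F$ which are in progress between the list entries $z_i$ and $z_{i+1}$. Then $X([z_i,z_{i+1}])\subset\T_{A_i}$. Moreover, $A_0$ is the set of all curves shorter than $\epsilon_0$ on $X(0)$, and $A_{n-1}=wA_0$. The \emph{initial twist} of an excursion $(\alpha,(x,y))$ is $\tw_\alpha(X(x))$.

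After conjugation, a Bers decomposition $P\supset A_0$ of $X(0)$ belongs to a fixed finite list. Conjugating further by twists about curves of $P$, we arrange that the initial twists of the excursions containing $0$ lie in $[0,1]$, and that $\tw_\beta(X(0))\in[0,1]$ for $\beta\in P-A_0$. At the cost of a bounded factor, we may assume that $P$ and the labelled multicurve $A_0$ are the same for all our axes.

We now partition the axes more and more finely. At stage $i$, the axes in any one class will have the following properties, with bounds independent of $i$.
\begin{enumerate}
\item[(a)] They have the same labelled multicurve $A_i$.
\item[(b)] Their points $X(z_i)$ are at bounded $d_{A_i}$-distance from each other.
\item[(c)] For each $\alpha\in A_i$, the initial twists of the current excursion of $\alpha$ agree up to $O(1)$.
\end{enumerate}
The times $z_i$ depend on the axis, but only by an amount less than one. At stage $0$ a single class suffices, by Lemma \ref{compare}(3).

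Consider a class at stage $i$. Its points $X(z_{i+1})$ lie in a $d_{A_i}$-ball of radius $z_{i+1}-z_i+O(1)$. By Lemma \ref{cover}, we can divide it into
\begin{equation}\label{step}
\lesssim e^{(h-2|A_i|)(z_{i+1}-z_i)}
\end{equation}
classes, in each of which these points have $d_{A_i}$-diameter at most $C_3$. If $i+1<n$, there are two cases.

If an excursion of a curve $\alpha$ begins at $z_{i+1}$, then $\alpha$ lies in $S-A_i$ and has length $\epsilon_0$ on $X(z_{i+1})$. By Lemma \ref{compare}(1), each class admits $O(1)$ possibilities for $\alpha$, and we subdivide accordingly. Then (a) and (b) hold at stage $i+1$, and (c) for $\alpha$ follows from Lemma \ref{compare}(2).

If an excursion $(\alpha,J)$ ends at $z_{i+1}$, apply Lemma \ref{compare}(2) with $A=\emptyset$ to its two endpoints. It shows that $\tw_\alpha(X(z_{i+1}))$ differs from the initial twist by $\lesssim e^{|J|}$. By (c), we can divide each class into $\lesssim e^{|J|}$ classes in which this twist varies by at most one. Then (b) at stage $i+1$ follows from Lemma \ref{compare}(4).

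In both cases the new bounds depend only on $C_3$ and $S$, so they do not grow with $i$.

For $i+1=n$, we claim that each of the classes counted in \eqref{step} has $O(1)$ members. For $\beta\in P-A_0$, the curves $w\beta$ and $w\beta^*$ lie in $S-A_{n-1}$ and have bounded extremal length on $X(\tau)$. By (a) and Lemma \ref{compare}(1), there are $O(1)$ possibilities for the images under $w$ of these curves $\beta,\beta^*$ and of the curves of $A_0$. The group fixing each of these curves contains the group generated by the twists about $A_0$ with finite index. So after a bounded subdivision, any two elements $w,\tilde w$ of a class satisfy
\[\tilde w=w\prod_{\alpha\in A_0}D_\alpha^{p_\alpha}.\]
The excursions containing $\tau$ are the translates of those containing $0$. By \eqref{natural} and our normalization, the initial twists of the final excursion of $w\alpha=\tilde w\alpha$ on the two axes therefore differ by $p_\alpha+O(1)$. Now (c) bounds $p_\alpha$, and the claim follows.

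Let $\Sigma'$ be the total length of the members of $\F$ which end in $(0,\tau)$. We have $\sum_i|A_i|(z_{i+1}-z_i)=\Sigma$ and $n\lesssim k+1$. Hence the number of axes is at most $C_4^{k+1}e^{h\tau-2\Sigma+\Sigma'}$, and it suffices to check that $\Sigma'=\Sigma$. An inner excursion contributes its length to both sums. In the $w$-orbit of an outer excursion $J$, all members which meet $[0,\tau]$ are outer. Their intersections with $[0,\tau]$ have total length $|J|$, and exactly one of them ends in $(0,\tau)$. So this orbit contributes $|J|$ to both sums.
\end{proof}

The following proposition completes the proof of the Theorem.

\begin{proposition}\label{upper}
There is a number $C>0$ such that for all sufficiently small $\epsilon$ and all $R\geq2$,
\[N_j(\epsilon,R)\leq R^Ce^{(h-j+C\epsilon)R}.\]
\end{proposition}

\begin{proof}
We may assume that $R$ is an integer and that $L=\log(\epsilon_0/\epsilon)$ is at least $2$. Let $w$ be counted by $N_j(\epsilon,R)$. Define the \emph{core} of an excursion $(x,y)$ to be the possibly empty interval $(x+L/2,y-L/2)$. By \eqref{lipschitz}, a curve can be shorter than $\epsilon$ only in the core of one of its excursions. Thus every time lies in at least $j$ cores.

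We build $j$ \emph{chains} of excursions, starting with $j$ excursions whose cores contain $0$. Let time increase. Whenever the core of the last member of a chain ends at a time $t\leq\tau$, append an unused excursion whose core contains $t$. Such an excursion exists, since at most $j-1$ of the cores used so far contain $t$. Each chosen excursion meets $[0,\tau]$, and it contains an integer because it is longer than $2$. So the process stops after $\lesssim R$ steps.

The chains have no member in common, and each of them begins and ends with an outer excursion. Let $\F$ consist of all their members, labelled by chain and position, together with the remaining outer excursions. An inner member $J=(x,y)$ has a predecessor $(x_0,y_0)$ in its chain. We have $y_0<y$, and the \emph{overlap} $o(J)=y_0-x$ is greater than $L$. The first member of a chain and the intervals $[y_0,y)$ for its later members already cover $[0,\tau]$. Therefore
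\[\Sigma\geq j\tau+\sum_{J\text{ inner}}o(J).\]
By Lemma \ref{schedule}, the schedule of $\F$ is realized by at most
\[C_4^{k+1}e^{(h-j)R}\prod_{J\text{ inner}}e^{-\lfloor o(J)\rfloor}\]
conjugacy classes, where $k$ is the number of inner members.

It remains to sum over schedules. There are at most $2\xi$ outer excursions, each of length at most $\xi R$. So there are $R^{O(1)}$ possibilities for $\lfloor\tau\rfloor$, for their labels, and for the integer parts of their endpoints. To each inner member assign its chain and the integer part of its right endpoint. This gives a multiset of size $k$ in a set with $jR$ elements. Once this multiset and the integers $\lfloor o(J)\rfloor\geq\lfloor L\rfloor$ are given, the integer part of each left endpoint has at most two possible values. Only $O(1)$ endpoints lie in any unit interval, so there are $e^{O(k+1)}$ possibilities for the list $z_1,\dots,z_{n-1}$ of labelled endpoints. Finally, $\sum_{p\geq\lfloor L\rfloor}e^{-p}\lesssim\epsilon$. Hence for some $C_5=C_5(S)$,
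\begin{align*}
N_j(\epsilon,R)&\leq R^{O(1)}e^{(h-j)R}\sum_{k\geq0}\binom{jR+k-1}{k}(C_5\epsilon)^k\\
&=R^{O(1)}e^{(h-j)R}(1-C_5\epsilon)^{-jR}.
\end{align*}
If $C_5\epsilon\leq1/2$, the last factor is at most $e^{2jC_5\epsilon R}$.
\end{proof}

\noindent{\bf Remarks.} 1) For $1\leq j\leq\xi-1$ and small $\epsilon$, the least $R$ with $N_j(\epsilon,R)>0$ is comparable to $\log(1/\epsilon)$. For the upper bound, take $M=\lceil L\rceil$ and $k=2j$ in Lemma \ref{timing}. For the lower bound, note that an excursion with nonempty core has length between $\log(\epsilon_0/\epsilon)$ and $\xi\tau$.

2) Proper powers contribute $\lesssim R\,N_j(\epsilon,R/2)$ to $N_j(\epsilon,R)$, so the Theorem also holds for primitive conjugacy classes. By \cite{EMR19}, closed geodesics outside the principal stratum have growth rate at most $h-1$. Thus for $j=1$ the Theorem holds for the principal stratum alone, and for this stratum it gives a quantitative form of the strict inequality announced in \cite{H23}.

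3) Our arguments do not treat the other strata. They also leave open whether the upper and lower limits in the Theorem coincide.

\end{document}
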